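\documentclass[12pt,reqno]{amsart}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\alph*)}}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hp}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\pt}{\mathrm{pt}}
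\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\psit}{\widetilde{\psi}}
\newcommand{\Wt}{\widetilde{W}}
\renewcommand{\d}{\partial}

\title{Quantum Lefschetz for vanishing cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35, 53D45 (Primary) 14M10, 14J45 (Secondary)}

\begin{document}

\begin{abstract}
We give a closed formula for the genus zero Gromov-Witten invariants of a sufficiently positive hypersurface, with any number of constraints from the vanishing cohomology. For Fano complete intersections, we also prove Hu's conjecture that these invariants can be reconstructed by a recursion of double roots.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $Y$ be a smooth complex projective variety of dimension $n+1\ge 4$, and let $\iota:X\hookrightarrow Y$ be a smooth hypersurface such that $\cO(X)$ is ample and globally generated. The cohomology of $X$ splits as
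\[
H^*(X)=\iota^*H^*(Y)\oplus V,\qquad V:=\Ker\iota_*\subset H^n(X).
\]
The quantum Lefschetz theorem~\cite{Givental,KKP,CoatesGivental} computes the genus zero Gromov-Witten invariants of $X$ with constraints in the first summand. No such formula has been available for constraints in the vanishing cohomology $V$, even when $Y$ is a projective space. See~\cite[Section 0.2]{ABPZ} for an account of the problem.

For complete intersections in projective space, invariants with two constraints in $V$ are studied in~\cite{Beauville,CollinoJinzenji}. Those with at most four are determined in~\cite{Hu}, along with all invariants in some special cases, including cubics. The recursions of~\cite{Gathmann,FanLee} apply when the number of constraints in $V$ is bounded in terms of the degree. In~\cite{ABPZ}, the invariants of complete intersections in all genera are determined by an induction over degenerations, which does not give a formula.

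This paper gives a formula for any number of constraints in $V$, and for general $Y$. A precedent is the treatment of Lagrangian spheres by Hugtenburg and Tukachinsky~\cite{HT}. There, two constraints on the class of a Lagrangian sphere are traded for one point constraint, using the open-closed relation of~\cite{ST}. Correction terms are removed by the degree axiom and a bound on $c_1$, and for the quadric, where $V$ has rank at most one, the WDVV equations determine everything else. Our argument has three analogous steps for an arbitrary $V$, with the point constraint placed in $Y$.

Throughout, assume that
\begin{equation}\label{eq:bound}
2K_Y+nX \quad\text{is nef}.
\end{equation}
By the cone theorem, this is automatic if $\cO(X)$ is the $d$-th power of an ample line bundle with $d\ge 4$, or with $d=3$ and $n\ge 4$.

Let $t\in H^*(Y)$ and $v\in V$ be general elements. Their coordinates are graded-commutative variables, so that $t$ and $v$ are even. Let $t_0$ be the coefficient of $1$ in $t$, and set
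\[
s(v):=\frac12\int_X v\wedge v.
\]
Denote by $\Phi$ the genus zero potential of $X$. Denote by $\langle\cdots\rangle^{tw}_\beta$ the descendant invariants of $Y$ twisted by the equivariant Euler class of $\cO(X)$, with equivariant parameter $\lambda$. These are computed from the invariants of $Y$ in~\cite{CoatesGivental}. Writing $\pt\in H^*(Y)$ for the class of a point, consider the series
\[
W(t,x):=\sum_{\beta\ne 0}\sum_{k,l\ge 0}\frac{T^\beta x^k}{k!\,l!}
\Big\langle \Big(\frac{-\pt}{\lambda(\lambda+\psi)}\Big)^{\otimes k}\otimes (t-t_0)^{\otimes l}\Big\rangle^{tw}_\beta .
\]
Define a series $y(t,s)$ by eliminating $x$ from
\begin{equation}\label{eq:y}
s=x\,(1-\lambda^{-1}\d_xW),\qquad y=t_0-\lambda\log(1-\lambda^{-1}\d_xW).
\end{equation}

\begin{thm}\label{thm:lefschetz}
The coefficients of $y(t,s)$ are polynomials in $\lambda$. The genus zero potential of $X$ is given by
\[
\Phi(\iota^*t+v)=F(t,s(v)),\qquad\text{where}\qquad
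F(t,s):=\Phi(\iota^*t)+\int_0^s y|_{\lambda=0}\,ds.
\]
\end{thm}

\begin{rem}
The series $y$ can also be computed from one component of the twisted $J$-function, evaluated at $z=-\lambda$, by a first order differential equation. See Remark~\ref{rem:J}. Sample values are worked out in Appendix~\ref{sec:app}.
\end{rem}

\begin{rem}
A general complete intersection of dimension $n\ge 3$ is a hypersurface in the smooth variety cut out by all but one of its equations. Condition~\eqref{eq:bound} holds unless $X$ is a quadric, an intersection of two quadrics, or a cubic threefold. For these, see~\cite{HT,Hu,Gubarevich}. The condition cannot be dropped. For an odd dimensional intersection of two quadrics, the formula would give zero for the degree one invariants with four constraints in $V$, contrary to~\cite[Theorem 1.9]{Hu}.
\end{rem}

When $n$ is odd, $s(v)$ is nilpotent, so $F$ contains more information than $\Phi$. The WDVV equations of $X$ then constrain only finitely many orders of $F$ in $s$. We show that the same equations hold to all orders. Subscripts denote derivatives, and repeated indices are summed.

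\begin{thm}\label{thm:wdvv}
Restrict $t$ to classes of even degree. Then $F$ depends only on $\iota^*t$ and $s$. Let $(g^{kl})$ be the inverse of the Poincar\'e pairing on $\iota^*H^{even}(Y)$. Then
\begin{gather}
F_{ijk}\,g^{kl}F_{ls}+2sF_{ijs}F_{ss}=F_{is}F_{js},\label{eq:wdvv1}\\
F_{ks}\,g^{kl}F_{ls}+2sF_{ss}^2=0.\label{eq:wdvv2}
\end{gather}
\end{thm}

Now let $X\subset \CP^{n+c}$ with $n\ge 3$ be a Fano complete intersection of degree $(d_1,\ldots,d_c)$, and write
\[
\delta:=\sum_{j=1}^c(d_j-1).
\]
Assume $\delta\ge 3$, that is, $X$ is not a quadric, a cubic, or an intersection of two quadrics. Let $t_0,\ldots,t_n$ be the coordinates associated with the powers of the hyperplane class, set $T=1$, and write $F^{(l)}:=\d_s^lF|_{s=0}$. The degree and divisor axioms take the form
\begin{equation}\label{eq:euler}
\Big(\sum_{j=0}^n(1-j)t_j\d_j+(n+1-\delta)\d_1\Big)F^{(l)}=\big(3-n+l(n-2)\big)F^{(l)},\qquad l\ge 1.
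\end{equation}
The series $F^{(0)}$ is known from~\cite{Givental}, and it determines $F^{(1)}$ by~\cite[Theorem 1.6]{Hu}. Hu conjectured that the rest of the potential can be reconstructed by solving a sequence of quadratic equations in one variable, each with a double root~\cite[Conjecture 1.1]{Hu}. He proved this at the first step, $l=2$. For odd $n$, the conjecture includes the assertion that the recursion remains valid in the range where the WDVV equations of $X$ no longer justify it.

\begin{thm}\label{thm:double}
The series $F$ is the unique solution of~\eqref{eq:wdvv1}, \eqref{eq:wdvv2}, and~\eqref{eq:euler} with the given $F^{(0)}$ and $F^{(1)}$. For each $l\ge 2$, these equations imply a quadratic equation for $F^{(l)}(0)$ that has a double root and whose coefficients are determined by $F^{(0)},\ldots,F^{(l-1)}$. The root then determines $F^{(l)}$.
\end{thm}

\begin{rem}
Together, Theorems~\ref{thm:lefschetz} and~\ref{thm:double} prove~\cite[Conjecture 1.1]{Hu} in both parities. Hu also formulates the conjecture in terms of a specific elimination procedure. Our quadratic equations come from a different elimination, and we make no claim about the intermediate polynomials in his.
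\end{rem}

The proofs borrow from the following sources. The method of pulling back from a hyperplane in projective space is Gathmann's~\cite{Gathmann}. Equation~\eqref{eq:multiple} is an iteration in the style of the multiple point formulas of~\cite{Kleiman}. The blow-up along contracted components in Section~\ref{ssec:tangent} is similar to that of~\cite{VakilZinger}. Equations~\eqref{eq:wdvv1}--\eqref{eq:wdvv2} and the last step in the proof of Theorem~\ref{thm:double} are due to Hu.

\section{Background}

\subsection{Setting and notation}
Chow groups have rational coefficients and cohomology has complex coefficients. Write $\M_N(Y,\beta)$ for the moduli stack of genus zero stable maps with $N$ marked points. By the Lefschetz theorem, $H_2(X;\Z)=H_2(Y;\Z)$. Set $\ell:=c_1(\cO(X))$, and call $d=\int_\beta\ell$ the degree of $\beta$. For effective $\beta$, assumption~\eqref{eq:bound} gives
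\begin{equation}\label{eq:c1}
2\int_\beta c_1(Y)\le nd,\qquad 2\int_\beta c_1(X)\le (n-2)d.
\end{equation}
Apart from the degree of $V$, we will use only that
\begin{equation}\label{eq:v}
\iota_*v=0,\qquad \iota_*(v\wedge v)=2s(v)\cdot\pt.
\end{equation}

For $\beta\ne 0$, let $\pi$ be the projection from the universal curve to $\M_0(Y,\beta)$, let $f$ be the universal map, and set $\kappa(t):=\pi_*f^*t$. Summing over all numbers of constraints $t$ amounts to multiplying the integrand by $e^{\kappa(t)}$. On a boundary stratum, $\kappa(t)$ is the sum of the corresponding classes of the vertices of positive degree.

\subsection{Twisted GW}
The bundle $E:=\pi_*f^*\cO(X)$ has rank $d+1$. The twisted invariants are obtained by multiplying the integrand by
\[
e_\lambda(E)=\sum_j\lambda^{d+1-j}c_j(E).
\]
They satisfy the string equation and the topological recursion relations with respect to the pairing
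\[
(\gamma,\gamma')_\lambda:=\int_Y\gamma\wedge\gamma'\wedge(\lambda+\ell).
\]
See~\cite{CoatesGivental}. To reduce the number of signs, we write $\zeta:=-\lambda$.

\subsection{Pull-back from projective space}\label{ssec:pullback}
Let $\phi:Y\to P=\CP^M$ be the finite map defined by $\cO(X)$, and let $\hp\subset P$ be the hyperplane with $X=\phi^{-1}(\hp)$. Fix $\beta$ of degree $d>0$, and abbreviate $\M_N:=\M_N(P,d)$. These stacks are smooth. The bundle $E$ is pulled back from the bundle $\pi_*f^*\cO(1)$ on $\M_0$, which we also denote by $E$.

For $Z$ proper over $\M_0$, refined intersection with $[\M_0(Y,\beta)]^{\vir}$ over $\M_0$ defines
\[
\phi^!:A_*(Z)\longrightarrow A_*\big(Z\times_{\M_0}\M_0(Y,\beta)\big).
\]
It commutes with proper push-forward, flat pull-back, Chern classes, and intersection with Cartier divisors. By~\cite{Behrend,KKP},
\[
\phi^![\M_N]=[\M_N(Y,\beta)]^{\vir},\qquad \phi^![\M_N(\hp,d)]=[\M_N(X,\beta)]^{\vir}.
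\]
By a \emph{stratum} we mean a stack $\cS$ obtained by gluing moduli stacks of stable maps to $P$ along a tree, where one vertex may be required to map to $\hp$. It is smooth and proper. By the splitting axiom, $\phi^![\cS]$ is the sum, over the decompositions of $\beta$, of the product of the virtual classes of the vertices pulled back along the diagonals of $Y$. A vertex that maps to $\hp$ contributes a virtual class of maps to $X$.

If $Z\subset\cS$ is closed, then $\xi\in A_*(Z)$ defines a class $[\xi]\in H^*(\cS,\cS\setminus Z)$, and in homology
\begin{equation}\label{eq:support}
\phi^!\xi=[\xi]\cap\phi^![\cS].
\end{equation}
See~\cite[Section 19.2]{Fulton}.

\section{The hypersurface -- preliminaries}

\subsection{Vanishing for degree reasons}
Let $\cT_N\subset\M_N$ be the locus where all marked points map to $\hp$. Define
\[
\sV(\xi):=\int_{\phi^!\xi}e^{\kappa(t)}\prod_{i=1}^N ev_i^*v,\quad \xi\in A_*(\cT_N),
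\qquad
\sP(\xi):=\int_{\phi^!\xi}e^{\kappa(t)}\prod_{i=1}^k ev_i^*\pt,\quad \xi\in A_*(\M_k).
\]
We apply $\sV$ and $\sP$ also to classes on stacks proper over $\cT_N$ and $\M_k$, by first pushing forward.

A \emph{ghost} of a stable map is a maximal connected subcurve on which the map is constant. Marked points \emph{collide} if they lie on the same ghost.

\begin{lm}\label{lm:degree}\leavevmode
\begin{enumerate}
\item\label{it:degV}
$\sV$ vanishes on classes supported where three marked points collide, or a connected subcurve of degree $d'>0$ maps to $\hp$ and carries at least $d'+2$ marked points.
\item\label{it:degP}
$\sP$ vanishes on classes supported where two marked points collide, or a connected subcurve of degree $d'>0$ carries $k'$ marked points with $2k'\ge d'+2$.
\end{enumerate}
\end{lm}
\begin{proof}
Each locus is covered by finitely many strata, with a distinguished vertex corresponding to the ghost or the subcurve. Proper surjections induce surjections on Chow groups, so we may assume the class lives on a closed substack of one stratum. By~\eqref{eq:support}, it suffices to show that the virtual class of the distinguished vertex vanishes after capping with the constraints carried by that vertex. Let $\beta'$ be the class of the vertex.

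In case~\ref{it:degV}, the vertex maps to $X$ and carries $N'\ge\max\{d'+2,3\}$ marked points. Its virtual class is pulled back from $\M_{N'}(X,\beta')$ by forgetting the nodes. By~\eqref{eq:c1}, the real virtual dimension of that space is at most
\[
(n-2)d'+2(n-3)+2N'=(n-2)(d'+2)+2N'-2<nN'.
\]
The constraints have total degree $nN'$, so the cap product vanishes.

In case~\ref{it:degP}, a collision contributes $\pt\wedge\pt=0$. If $d'>0$, the complex virtual dimension of $\M_{k'}(Y,\beta')$ is at most
\begin{equation}\label{eq:dimY}
nd'/2+n-2+k',
\end{equation}
which is less than $(n+1)k'$.
\end{proof}

\subsection{Contracted curves}
On a curve of genus zero, the line bundle $f^*\cO(1)$ and its powers have no higher cohomology, and the section ring is generated in degree one. Therefore
\[
\overline{\mathcal{C}}:=\Proj\bigoplus_{j\ge 0}\pi_*f^*\cO(j)\subset\bP(E)
\]
is flat over $\M_0$, and its formation commutes with base change. Here $\bP$ parameterizes quotients of rank one. The fiber $\Cb$ over a stable map with domain $C$ is obtained by contracting each ghost to a point. It is a tree of smooth rational curves, and a function on it is a collection of functions on the components that agree at the common points. In particular, the Zariski tangent space at a point with $m$ branches has dimension $m$. We have $H^0(\Cb,\cO(1))=H^0(C,f^*\cO(1))$. Write $\bar p_i\in\Cb$ for the image of the marked point $p_i$. Then $\bar p_i=\bar p_j$ exactly when $p_i$ and $p_j$ collide.

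\begin{lm}\label{lm:interp}
Let $Z\subset\Cb$ be a finite subscheme whose length $n_x$ at each point $x$ is at most $2$. Suppose $H^0(\Cb,\cO(1))\to H^0(Z,\cO(1))$ is not surjective. Then there is a connected subcurve $C'\subset\Cb$ of degree $d'>0$ such that $\sum_{x\in C'}n_x\ge d'+2$ and every section of $\cO(1)$ that vanishes on $Z$ vanishes on $C'$.
\end{lm}
\begin{proof}
Choose a nonzero functional on $H^0(Z,\cO(1))$ that annihilates the image. It is a combination of values and first derivatives along branches at the points of $Z$. After adding a combination of the gluing conditions at the singular points, it annihilates all collections of sections on the components $C_\alpha$. By Serre duality on each $C_\alpha$, it has the form $\sigma\mapsto\sum\Res(\sigma\eta_\alpha)$, where $\eta_\alpha$ is a meromorphic one-form on $C_\alpha$ with values in $\cO(-1)$. At $x\in Z$, the poles have order at most $n_x$. At $x\notin Z$, the poles are simple, and the residues on the branches through $x$ add up to zero.

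If $\sigma$ vanishes on $Z$, then the forms $\sigma\eta_\alpha$ have simple poles, with residues adding up to zero at every point of $\Cb$. By induction from the leaves of the tree, they all vanish. So $\sigma$ vanishes on each component with $\eta_\alpha\ne0$.

Let $C'$ be a maximal union of such components that is connected through points outside $Z$, and let $b$ be the number of its components. The forms on $C'$ have at least $d'+2b$ poles in total. If a point $x\notin Z$ of $C'$ is a pole on $m_x>0$ branches, then $m_x\ge2$ and all these branches lie in $C'$. Since $C'$ is a tree, $\sum m_x\le 2\sum(m_x-1)\le 2(b-1)$. Since $\Cb$ is a tree, each point of $Z$ lies on at most one component of $C'$. Thus $d'+2b\le\sum_{x\in C'}n_x+2(b-1)$.
\end{proof}

\subsection{Tangent lines}\label{ssec:tangent}
Set $L_i:=ev_i^*\cO(1)$, and let $\bL_i$ be the cotangent line at $p_i$. Let $\bT_k\to\M_k$ be the product of projective bundles that parameterizes a line in $\bP(E)$ through each $\bar p_i$. Such a line is a factorization $E\to J_i\to L_i$ through a quotient $J_i$ of rank two. Define $\widetilde\bL_i$ and $\psit_i$ by
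\[
0\longrightarrow L_i\otimes\widetilde\bL_i\longrightarrow J_i\longrightarrow L_i\longrightarrow 0,\qquad \psit_i:=c_1(\widetilde\bL_i).
\]
Let $\cR_k\subset\bT_k$ be the closed locus where the $i$-th line lies in the Zariski tangent space of $\Cb$ at $\bar p_i$ for every $i$. There, $J_i=H^0(Z_i,\cO(1))$ for a subscheme $Z_i\subset\Cb$ of length two supported at $\bar p_i$. Over the locus of smooth curves, $\cR_k$ is a section. Let $\N_k\subset\cR_k$ be the closure of this section.

Let $\M_k^\circ\subset\M_k$ be the open set where no marked points collide. By Lemma~\ref{lm:degree}\ref{it:degP}, the value of $\sP$ on a class depends only on its restriction over $\M_k^\circ$.

\begin{lm}\label{lm:dim}
Consider the locus in $\M_k^\circ$ of a fixed topological type. Suppose exactly $j$ marked points lie on ghosts, and exactly $j'$ nodes are not among the points where these $j$ ghosts meet the rest of the curve. Then the part of $\cR_k$ over this locus has dimension $\dim\M_k-j-j'$.
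\end{lm}
\begin{proof}
If the $j$ ghosts have $m_1,\ldots,m_j$ branches, then the locus has codimension $j'+\sum m_i$, and the fibers of $\cR_k$ have dimension $\sum(m_i-1)$.
\end{proof}

\section{The hypersurface -- vanishing classes}
In this section, we prove Theorems~\ref{thm:lefschetz} and~\ref{thm:wdvv}. Write $J:=\bigoplus_iJ_i$ on $\bT_k$.

\subsection{Trading pairs of constraints for points}

\begin{prop}\label{prop:pairs}
If $N$ is odd, then $\sV([\M_N(\hp,d)])=0$. If $N=2k$, then
\[
\frac{1}{N!}\,\sV([\M_N(\hp,d)])=\frac{(-s(v))^k}{k!}\,\sP\big(c_{d+1-2k}(E-J)\cap[\N_k]\big).
\]
\end{prop}
\begin{proof}
For $I\subset\{1,\ldots,N\}$, the points $\bar p_i$ with $i\in I$ define a rational map from $\M_N$ to the relative Hilbert scheme of $\overline{\mathcal C}$. Let $\widetilde\M\to\M_N$ be the closure of the graph of all these maps. It carries nested families of subschemes $Z_I\subset\Cb$ with underlying cycles $\sum_{i\in I}\bar p_i$. Let $Q_I$ be the vector bundle with fiber $H^0(Z_I,\cO(1))$, and let $Q:=Q_{\{1,\ldots,N\}}$. The equation of $\hp$ gives compatible sections of $E$ and of the $Q_I$. Denote their localized top Chern classes by $z(E)$ and $z(Q_I)$. The class $z(E)$ pushes forward to $[\M_N(\hp,d)]$.

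On the open set where $E\to Q$ is surjective, multiplicativity of localized top Chern classes gives
\[
z(E)=c_{d+1-N}(E-Q)\cap z(Q)
\]
on the zero locus of the section of $Q$. Chern classes of negative index are zero. So the difference of the two sides is supported where that section vanishes and $E\to Q$ is not surjective. By Lemma~\ref{lm:interp}, this lies over the locus in Lemma~\ref{lm:degree}\ref{it:degV}. Therefore
\begin{equation}\label{eq:residual}
\sV([\M_N(\hp,d)])=\sV\big(c_{d+1-N}(E-Q)\cap z(Q)\big).
\end{equation}

Next, we compute $z(Q)$. The kernel of $Q_{\{1,\ldots,j\}}\to Q_{\{1,\ldots,j-1\}}$ is a line bundle. Its map to $Q_{\{j\}}=L_j$ is an isomorphism unless $p_j$ collides with an earlier point. Thus the kernel is $L_j(-D_j)$, for an effective Cartier divisor $D_j$ supported on such collisions. Writing $\hp_j:=ev_j^{-1}(\hp)$, we obtain
\begin{equation}\label{eq:multiple}
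z(Q)=(\hp_N-D_N)\cdots(\hp_2-D_2)\cdot\hp_1.
\end{equation}
This holds in the Chow group of the preimage of $\cT_N$, since on $D_j$ the point $p_j$ maps to $\hp$ whenever the earlier points do. Let $D_{ij}$ be the degeneracy divisor of $Q_{\{i,j\}}\to L_i\oplus L_j$. Away from triple collisions, $D_j=\sum_{i<j}D_{ij}$, and two different divisors $D_{ij}$ that share an index are disjoint. Hence, up to a class supported on triple collisions,
\[
z(Q)=\sum_{\varpi}(-1)^{|\varpi|}\prod_{(i<j)\in\varpi}D_{ij}\hp_i\prod_{m\text{ unmatched}}\hp_m,
\]
where $\varpi$ runs over the partial matchings of $\{1,\ldots,N\}$. Triple collisions do not contribute to~\eqref{eq:residual}, by Lemma~\ref{lm:degree}\ref{it:degV}.

If $m$ is unmatched, then the factor $\hp_m$ and the constraint $ev_m^*v$ combine to $ev_m^*\iota_*v=0$. So only perfect matchings contribute, which proves the claim for odd $N$. Let $N=2k$, and let $\varpi$ be one of the $(2k)!/(2^kk!)$ perfect matchings. On $\bigcap D_{ij}$ we have $ev_i=ev_j$ for each pair, and $Q=\bigoplus Q_{\{i,j\}}$ away from triple collisions. Forgetting the second point of each pair and retaining the line spanned by $Z_{\{i,j\}}$ defines a morphism $g:\widetilde\M\to\bT_k$ with $g^*J=\bigoplus Q_{\{i,j\}}$. By~\eqref{eq:v}, the contribution of $\varpi$ to~\eqref{eq:residual} is
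\[
(-2s(v))^k\,\sP\Big(c_{d+1-2k}(E-J)\cap g_*\prod_{(i<j)\in\varpi}D_{ij}\Big).
\]
The class $g_*\prod D_{ij}$ is supported on $\cR_k$ and has dimension $\dim\M_k$. By Lemma~\ref{lm:dim}, it is a multiple of $[\N_k]$ over $\M_k^\circ$. Over a smooth curve $C$, the divisors $D_{ij}$ are pulled back under a birational map from the divisors $\{p_j=p_i\}$ in $C^k$, where the points $p_i$ are fixed. So the multiplicity is one.
\end{proof}

\subsection{Full computation of invariants}
It remains to replace the classes $\psit_i$ by the usual cotangent classes $\psi_i$. We interpolate between the two by
\[
K(t,s,x):=\sum_{\beta\ne0}\sum_{k\ge0}\frac{T^\beta}{k!}\,
\sP\bigg(\frac{e_\lambda(E)}{\lambda^k}\prod_{i=1}^k\Big(\frac{s}{\zeta-\psit_i}+\frac{x}{\zeta-\psi_i}\Big)\cap[\N_k]\bigg).
\]
The map $\N_k\to\M_k$ is birational. Adding points with constraint $t-t_0$ changes $\psi_i$ by divisors where $p_i$ collides with such a point, and $\pt\wedge(t-t_0)=0$. Thus
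\begin{equation}\label{eq:KW}
K(t,0,x)=W(t,x).
\end{equation}

\begin{lm}\label{lm:poly}
The coefficient of $T^\beta s^k/k!$ in $K(t,s,0)$ is the polynomial
\[
(-1)^k\sum_{j=0}^{d+1-2k}\lambda^{d+1-2k-j}\,\sP\big(c_j(E-J)\cap[\N_k]\big).
\]
\end{lm}
\begin{proof}
Since $\pt\wedge\ell=0$, we may replace $\lambda(\lambda+\psit_i)$ by $e_\lambda(J_i)$ under $\sP$. This gives the stated sum, extended over all $j\ge 0$. For $j>d+1-2k$, the class $c_j(E-J)\cap[\N_k]$ is supported where $E\to J$ is not surjective. By Lemmas~\ref{lm:interp} and~\ref{lm:degree}\ref{it:degP}, it is annihilated by $\sP$.
\end{proof}

\begin{lm}\label{lm:HJ}
We have $K_x=\zeta\,(e^{K_s/\zeta}-1)$.
\end{lm}
\begin{proof}
The difference $K_x-K_s$ is given by the sum defining $K$, with an additional marked point $p_0$ carrying the constraint $\pt$ and the factor
\[
\frac{\psi_0-\psit_0}{\lambda(\zeta-\psi_0)(\zeta-\psit_0)}.
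\]
Differentiation at $p_0$ maps $\Ker(E\to L_0)$ to $L_0\otimes\bL_0$. On $\N_{k+1}$ it factors through $L_0\otimes\widetilde\bL_0$. So $\psi_0-\psit_0$ is represented by the zero divisor $D$ of a map $\widetilde\bL_0\to\bL_0$, which vanishes exactly when $p_0$ lies on a ghost. We work over $\M^\circ_{k+1}$. By Lemma~\ref{lm:dim}, at a general point of a component of $D$, the curve consists of an irreducible ghost containing $p_0$ and $m\ge2$ irreducible branches of positive degree.

Near such a curve, write the nodes as $(z-a_j)z_j=u_j$, where $z$ is a coordinate on the ghost, $z_j$ are coordinates on the branches, and $u_j$ are smoothing parameters. In a trivialization of $f^*\cO(1)$ near the ghost, a section with restrictions $\sigma_j$ to the branches has the form
\[
\mathrm{const}+\sum_{j=1}^m\frac{u_j\,\sigma_j'(0)}{z-a_j}+O(u^2).
\]
The numbers $\sigma_j'(0)$ are arbitrary, so the derivatives at $p_0$ generate the ideal $(u_1,\ldots,u_m)$. Hence $\N_{k+1}$ is locally the blow-up of this ideal. The divisor $D$ is reduced there, and consists of all lines through $\bar p_0$ in the span of the tangent lines of the branches.

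Consequently, the part of $D$ with $m$ branches is $1/m!$ times the sum of the push-forwards of the stacks
\[
\overline{M}_{0,m+1}\times\bP\big(\widetilde\bL^{(1)}\oplus\cdots\oplus\widetilde\bL^{(m)}\big)
\quad\text{over}\quad
\N^{(1)}\times_P\cdots\times_P\N^{(m)}.
\]
The sum is over ordered distributions of the degree and of $p_1,\ldots,p_k$ among the branches. Here $\N^{(j)}$ is the stack $\N$ of the $j$-th branch, with the node as an additional marked point, and $\widetilde\bL^{(j)}$ belongs to that point. The maps $\N^{(j)}\to P$ are flat by homogeneity, so the fiber product represents the pull-back along the diagonal.

On each of these stacks, $\psi_0$ comes from $\overline{M}_{0,m+1}$ and $\psit_0$ is the tautological class of the projective bundle. Thus $1/(\zeta-\psi_0)$ integrates to $\zeta^{1-m}$, and $1/(\zeta-\psit_0)$ pushes forward to $\prod_j1/(\zeta-\psit^{(j)})$. By the splitting axiom, the constraint $\pt$ at $p_0$ becomes a constraint $\pt$ at the node of every branch. In its presence, $e_\lambda(E)/\lambda=\prod_j(e_\lambda(E^{(j)})/\lambda)$. So each branch contributes a factor $K_s$, and
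\[
K_x-K_s=\sum_{m\ge2}\frac{\zeta^{1-m}}{m!}K_s^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
By Lemma~\ref{lm:HJ}, we have $\d_xK_s=e^{K_s/\zeta}\d_sK_s$. So $K_s$ is constant along the lines in the $(s,x)$-plane with $ds/dx=-e^{K_s/\zeta}$. At the point $(0,x)$, Lemma~\ref{lm:HJ} and~\eqref{eq:KW} give $e^{K_s/\zeta}=1+W_x/\zeta$. The line through this point meets the other axis at $s=x(1+W_x/\zeta)$. Comparing with~\eqref{eq:y}, we get
\[
y(t,s)=t_0+K_s(t,s,0).
\]
By Lemma~\ref{lm:poly}, the coefficients of $y$ are polynomials in $\lambda$. By Proposition~\ref{prop:pairs} and Lemma~\ref{lm:poly}, the part of $\Phi(\iota^*t+v)$ with $\beta\ne0$ is $K(t,s(v),0)|_{\lambda=0}$. By~\eqref{eq:v}, the part with $\beta=0$ is $\frac16\int_X(\iota^*t)^3+t_0\,s(v)$.
\end{proof}

\begin{rem}\label{rem:euler}
After capping with the $k$ point constraints, the class in Proposition~\ref{prop:pairs} has complex dimension $\int_\beta c_1(X)+n-3-k(n-2)$. Also, $\kappa(\gamma)=\int_\beta\gamma$ for $\gamma\in H^2(Y)$. This proves~\eqref{eq:euler} for all $l\ge1$, including those with $s(v)^l=0$.
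\end{rem}

\subsection{The WDVV equations}
From now on, $t$ is restricted to classes of even degree. Set
\[
G(t,s):=\frac16\int_Yt^3(\lambda+\ell)+t_0s+K(t,s,0),
\]
so that $G_s=y$ and $G|_{\lambda=0}=F$. Let $\nabla$ be the gradient in $t$ with respect to $(\cdot,\cdot)_\lambda$.

\begin{lm}\label{lm:deformed}
We have
\begin{gather}
(\nabla G_{ij},\nabla y)_\lambda+(2sy_s+\lambda)\,y_{ij}=y_iy_j,\label{eq:def1}\\
(\nabla y,\nabla y)_\lambda+2sy_s^2+2\lambda y_s=0.\label{eq:def2}
\end{gather}
\end{lm}
\begin{proof}
Let $\Wt(t,x)$ be the sum of $x(\zeta+t_0)$ and the full twisted descendant potential evaluated at $t+x\,\pt/(\lambda(\zeta-\psi))$. Let $U:=\Wt_x$. Note that $\nabla t_0=\pt/\lambda$. The topological recursion relation, and the expression of $\psi_1+\psi_2$ as the sum of the boundary divisors separating $p_1$ from $p_2$, give
\begin{equation}\label{eq:trr}
\zeta U_{ij}=(\nabla\Wt_{ij},\nabla U)_\lambda,\qquad 2\zeta U_x=(\nabla U,\nabla U)_\lambda.
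\end{equation}
By the string equation,
\[
\Wt=\frac16\int_Yt^3(\lambda+\ell)+\zeta x'+W(t,x'),\qquad x'=xe^{t_0/\zeta}.
\]
Applying~\eqref{eq:y} with $x'$ in place of $x$, we get
\begin{equation}\label{eq:U}
U=\zeta s/x,\qquad y=\zeta\log(s/x).
\end{equation}
Regard $s$ as a function of $t$ and $x$, and set $\nu:=\zeta/s-y_s$. Differentiating the second equation in~\eqref{eq:U} gives $s_i=y_i/\nu$ and $xs_x=\zeta/\nu$. The second equation in~\eqref{eq:trr} then reads $(\nabla y,\nabla y)_\lambda=2sy_s\nu$, which is~\eqref{eq:def2}.

Let $\Psi:=G-\zeta s(\log s-1)$, so that $\Psi_{ss}=-\nu$. By~\eqref{eq:U}, the critical value of $\Psi+\zeta s\log x$ as a function of $s$ has $x$-derivative $U$. It agrees with $\Wt$ at $x=0$, so it equals $\Wt$. Writing $\hat\d_i:=\d_i+s_i\d_s$, we deduce that
\[
\Wt_{ijk}=\Psi'''(\hat\d_i,\hat\d_j,\hat\d_k),\qquad \nu s_{ij}=\Psi'''(\hat\d_i,\hat\d_j,\d_s).
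\]
So the first equation in~\eqref{eq:trr} says
\[
\Psi'''(\hat\d_i,\hat\d_j,Z)=0,\qquad Z:=\nabla y+(2sy_s-\zeta)\d_s.
\]
Differentiating~\eqref{eq:def2} gives $Zy_i=0$ and $Zy_s=-y_s^2$. Hence $\Psi'''(\d_i,\d_s,Z)=0$ and $\Psi'''(\d_s,\d_s,Z)=-\nu^2$. Therefore $ZG_{ij}=s_is_j\nu^2=y_iy_j$, which is~\eqref{eq:def1}.
\end{proof}

\begin{rem}\label{rem:J}
Let $\mathcal{J}^0(t,z)=z+t_0+O(1/z)$ be the coefficient of $1$ in the twisted $J$-function. Then $U|_{x=0}=\mathcal{J}^0(t,-\lambda)$, so
\[
y|_{s=0}=-\lambda\log\big(-\mathcal{J}^0(t,-\lambda)/\lambda\big).
\]
Equation~\eqref{eq:def2} determines $y$ from this initial value, order by order in $s$.
\end{rem}

The gradient $\nabla$ has poles at $\lambda=0$, so we cannot yet take the limit in Lemma~\ref{lm:deformed}. Let $A:=(\lambda+\ell)\nabla G$ be the gradient of $G$ with respect to the Poincar\'e pairing of $Y$. Its coefficients are polynomials in $\lambda$. Divide with remainder:
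\[
A=(\lambda+\ell)A'+A'',\qquad A''=A|_{\lambda=-\ell}.
\]

\begin{lm}\label{lm:remainder}
The coefficients of $A''$ lie in $H^{\ge n+4}(Y)$.
\end{lm}
\begin{proof}
The part of $A''$ with $\beta=0$ is $s\cdot\pt$. Let $\beta\ne0$, and let $\gamma\in H^*(Y)$ have degree greater than $n-2$. We show that $\int_YA''\wedge\gamma=0$. By Lemma~\ref{lm:poly}, the coefficient of $T^\beta(-s)^k/k!$ in this integral is obtained by applying $\sP$ to
\[
c_{d+1-2k}(E-J-L_0)\cap[\N_k\times_{\M_k}\M_{k+1}],
\]
with the constraint $\gamma$ in place of $\pt$ at the additional point $p_0$. This class is supported where $E\to J\oplus L_0$ is not surjective. We argue as in Lemma~\ref{lm:degree}\ref{it:degP}. By Lemma~\ref{lm:interp}, there are two new cases. If $p_0$ collides with some $p_i$, we use $\pt\wedge\gamma=0$. Otherwise, a subcurve of degree $d'>0$ carries $p_0$ and $k'$ other marked points, with $2k'+1\ge d'+2$. By~\eqref{eq:dimY}, the complex virtual dimension that remains after imposing the point constraints is at most $nd'/2+n-1-nk'\le n/2-1$. This is less than half the degree of $\gamma$.
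\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wdvv}]
By Lemma~\ref{lm:remainder} and the hard Lefschetz theorem, $A''=\ell A'''$ with $A'''$ of degree at least $n+2$. So at $\lambda=0$ we have $A=\ell(A'+A''')$. It follows that $F$ depends only on $\iota^*t$ and $s$, and that its gradient on $X$ is $\iota^*(A'+A''')$.

Let $B$ and $C$ be derivatives of $A$ with respect to $t$ and $s$, decomposed in the same way. For degree reasons, $B''C''=0$ and $\ell B'''C'''=0$. Thus
\[
\int_Y\frac{BC}{\lambda+\ell}=\int_Y\big((\lambda+\ell)B'C'+B'C''+B''C'\big)
\]
is polynomial in $\lambda$, and its value at $\lambda=0$ is $\int_X\iota^*(B'+B''')\wedge\iota^*(C'+C''')$. The pairings in~\eqref{eq:def1} and~\eqref{eq:def2} are of this form. Setting $\lambda=0$ gives~\eqref{eq:wdvv1} and~\eqref{eq:wdvv2}.
\end{proof}

\section{Complete intersections}
In this section, we prove Theorem~\ref{thm:double}. By Theorem~\ref{thm:wdvv} and Remark~\ref{rem:euler}, the series of Theorem~\ref{thm:lefschetz} solves~\eqref{eq:wdvv1}--\eqref{eq:euler}. From now on, $F$ denotes an arbitrary solution with the given $F^{(0)}$ and $F^{(1)}$. Write
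\[
w:=F_s,\qquad u:=F_{ss}.
\]
If $w_0=1+O(s^l)$ with $l\ge1$, then~\eqref{eq:wdvv1} with $i=j=0$ gives $w_0=w_0^2+O(s^{l+1})$. So by induction $w_0=1$.

\subsection{Small quantum ring}
Let $R_0:=\C[[t_1]]$ and $q:=e^{t_1}$. Let $H$ be the part of the small quantum ring of $X$ over $R_0$ spanned by the powers of the hyperplane class $h$. Set $a:=h$ if $\delta<n$, and $a:=h+q\prod_jd_j!$ if $\delta=n$. By the mirror theorem~\cite{Givental}, if $z\d_1$ acts on $H[z]$ as $z\d_1+a$, then $1$ is annihilated by
\begin{equation}\label{eq:qde}
(z\d_1)^{n+1}-q\prod_{j=1}^cd_j\prod_{m=1}^{d_j-1}(d_jz\d_1+mz).
\end{equation}
In particular, $H=R_0[a]/(a^{n+1}-q\Upsilon a^\delta)$ with $\Upsilon=\prod_jd_j^{d_j}$. The annihilator of $a$ is spanned by $a^n-q\Upsilon a^{\delta-1}$. Let $\sigma_0$ be its generator with $(\sigma_0,1)=1$. Since $\delta\ge3$, we can write
\[
\sigma_0=ab_0,\qquad b_0\in aH.
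\]

\begin{lm}\label{lm:init}
There exist $\rho\in\mathbb{Q}$ and $\xi_0,\eta_0\in H$ such that
\[
(\d_1-\rho)\sigma_0=a\xi_0,\qquad(\d_1-\rho)\xi_0=a\eta_0,\qquad(\xi_0,a)=-\rho.
\]
\end{lm}
\begin{proof}
Take $\rho=1/d_j$ for some $d_j\ge2$. As a polynomial in $\d_1$, the product in~\eqref{eq:qde} vanishes at $-\rho$ and does not vanish at $-\rho-k$ for $k\ge1$. So~\eqref{eq:qde} has a formal solution
\[
\varphi=q^{-\rho}\sum_{k\ge0}\varphi_k\,(z^{n+1-\delta}/q)^k,\qquad\varphi_k\in\mathbb{Q},\quad\varphi_0=1.
\]
The elements $(z\d_1+a)^j1$ with $0\le j\le n$ form a basis of $H[[z]]$. Define $S$ by $(S,(z\d_1+a)^j1)=(z\d_1)^j\varphi$. Then $z\d_1S=aS$, and $S=q^{-\rho}(\sigma_0+z\xi_0+z^2\eta_0+\cdots)$. The coefficients of $z$ and $z^2$ give the first two equations. Pairing the first with $1$ gives the third.
\end{proof}

\subsection{An extension of rank one}
As for the even dimensional quadric, we adjoin a single primitive class. Let $e$ be orthogonal to the powers of $h$, with $(e,e)=1$, and let $r$ be the associated coordinate. Substitute $s=r^2/2$. The third derivatives of $F$ in $t$ and $r$ define a commutative product with unit $1$. Let $\sigma$ be the gradient of $w$ in these variables, and let $\Theta$ be its Hessian operator. Since $\d_rF=rw$,
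\begin{equation}\label{eq:e}
ex=r\Theta x+(\sigma,x)e+(e,x)\sigma.
\end{equation}

\begin{lm}
The product is associative. Moreover, $(\sigma,\sigma)=0$ and $x\sigma=(x,\sigma)\sigma$ for all $x$.
\end{lm}
\begin{proof}
Equation~\eqref{eq:wdvv2} says $(\sigma,\sigma)=0$, so $\Theta\sigma=0$. The identity $(xy,\sigma)=w_xw_y$ is~\eqref{eq:wdvv1} when $x,y$ are powers of $h$, and follows from~\eqref{eq:e} when $x=e$. Differentiating it shows that $(xy,\Theta z)+w_{xy}w_z$ is symmetric in $x,y,z$. By~\eqref{eq:e}, so is $(xy,ez)$. It remains to check the symmetry in $i,j,k,l$ of
\[
F_{ijm}\,g^{mm'}F_{m'kl}+2sw_{ij}w_{kl}.
\]
At $s=0$ this is the WDVV equation for $F^{(0)}$. The symmetry of its $s$-derivative follows by applying $\d_k\d_l$ to~\eqref{eq:wdvv1} and adding the same equation with $(i,j)$ and $(k,l)$ interchanged.
\end{proof}

Restrict to the plane with coordinates $t_1,r$, so that the algebra is defined over $R:=\C[[t_1,r]]$. Consider the ideal $\m:=\sigma^\perp$. It contains $\sigma$ and is complementary to $R\cdot1$. At $r=0$, the element $\sigma$ is a nilpotent eigenvector of $a$. The nonzero eigenvalues of $a$ are simple, so $\sigma=\sigma_0$ there. Therefore $h-w_1\in\m$ reduces to $a$, and we denote it by $a$ as well. Set $e':=e-ru\in\m$. By~\eqref{eq:e}, the reduction of $\m$ modulo $r$ is
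\[
\m_0=aH\oplus R_0e,\qquad ae=0,\qquad e^2=\sigma_0.
\]

Say that $\theta\in\m$ has \emph{order} $p$ if $(\theta,xy)\in r^pR$ for all $x,y\in\m$. Equivalently,
\begin{equation}\label{eq:order}
\theta x\equiv(\theta,x)\sigma\pmod{r^p\m},\qquad x\in\m.
\end{equation}
We do not require $p$ to be maximal. The \emph{leading form} of $\theta$ is the symmetric form $\Lambda(x,y):=r^{-p}(\theta,xy)|_{r=0}$ on $\m_0$. It satisfies $\Lambda(xz,y)=\Lambda(x,zy)$ and $\Lambda(\sigma_0,y)=0$. Every lift $b\in\m$ of $b_0$ has order $1$.

\begin{lm}\label{lm:criterion}
If a leading form satisfies $\Lambda(a,b_0)=\Lambda(a,e)=\Lambda(e,e)=0$, then $\Lambda(x,y)=(\eta,xy)$ for some $\eta\in\m_0$.
\end{lm}
\begin{proof}
The functional $\Lambda(a,\cdot)$ on $aH$ vanishes on $\sigma_0$, which spans the annihilator of $a$. Since $a^2H$ is a direct summand of $H$, the functional equals $(\eta,a\,\cdot)$ for some $\eta\in H$. It follows that $\Lambda(x,y)=(\eta,xy)$ for $x,y\in aH$. We have $(\eta,\sigma_0)=\Lambda(a,b_0)=0$, so $\eta\in\m_0$. Both forms vanish when $x=e$.
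\end{proof}

Call an element $\xi$ of the algebra \emph{admissible} if $(\xi,\sigma)=u$. For such $\xi$, set
\[
B_\xi(x,y):=(\Theta x,y)-(\xi,xy),\quad x,y\in\m,\qquad\qquad\varepsilon:=e-r\xi\in\m.
\]
By~\eqref{eq:e}, we have $(\varepsilon,xy)=rB_\xi(x,y)$. So if $B_\xi=r^p\Lambda+O(r^{p+1})$, then $\varepsilon$ has order $p+1$ and leading form $\Lambda$.

\begin{lm}\label{lm:relations}
Let $\xi$ be admissible with $B_\xi=r^p\Lambda+O(r^{p+1})$, where $p\ge0$. Let $b\in\m$ be a lift of $b_0$.
\begin{enumerate}
\item\label{it:lin}
If $b$ has order $p$, then $p\,\Lambda(a,b_0)=-\Lambda(e,e)$.
\item\label{it:mixed}
If $p\ne1$ or $\xi\equiv\xi_0\pmod r$, then $\Lambda(a,e)=0$.
\item\label{it:quad}
If $b$ has order $p+1$ and $\Lambda(a,e)=0$, then $\Lambda(a,b_0)^2=\Lambda(a,b_0)\Lambda(e,e)$.
\end{enumerate}
\end{lm}
\begin{proof}
Write $\d_a:=\d_1$ and $\d_{e'}:=\d_r$. For $y\in\{a,e'\}$, set
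\[
D_y:=\d_y+(\xi,y),\qquad\tau_y:=D_y\sigma-y\xi.
\]
Then $(\tau_y,1)=0$ and $(\tau_y,x)=B_\xi(y,x)$ for $x\in\m$. So $\tau_y=O(r^p)$. Since $w_r=ru$, we have $(\Theta e',y)=u(e,y)+r\d_yu$. By~\eqref{eq:e}, we have $e'y=r(\Theta-u)y+(e,y)\sigma$. Therefore
\begin{equation}\label{eq:Be}
B_\xi(e',y)=r\big(\d_yu-(\xi,\Theta y)+u(\xi,y)\big)=r\,(D_y\xi,\sigma).
\end{equation}
For $p=0$, this gives~\ref{it:lin} and~\ref{it:mixed}.

Let $p\ge1$. Since the product comes from a potential, the $r$-derivative of multiplication by $a$ equals the $t_1$-derivative of multiplication by $e'$. The commutator of $D_a$ and $D_{e'}$ is a scalar. Hence
\[
(D_{e'}\tau_a-D_a\tau_{e'},x)=(D_a\xi,e'x)-(D_{e'}\xi,ax),\qquad x\in\m.
\]
Let $x$ have order $p$, and let $x_0$ be its reduction modulo $r$. By~\eqref{eq:order} and~\eqref{eq:Be}, the coefficient of $r^{p-1}$ in the last equation is
\[
p\,\Lambda(a,x_0)=(e,x_0)\Lambda(a,e)-(a,x_0)\Lambda(e,e).
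\]
Taking $x=b$ gives~\ref{it:lin}. Taking $x=\varepsilon$ gives $(p-1)\Lambda(a,e)=0$. If $p=1$ and $\xi\equiv\xi_0$, then~\eqref{eq:Be} and Lemma~\ref{lm:init} give $\Lambda(a,e)=(a\eta_0,\sigma_0)=0$. This proves~\ref{it:mixed}.

For~\ref{it:quad}, write $\theta x=(\theta,x)\sigma+r^{p+1}N_\theta x$ for $\theta\in\{\varepsilon,b\}$ and $x\in\m$. Here $N_\theta x\in\m$. The associativity relation $(\varepsilon a,\varepsilon b)=(\varepsilon\varepsilon,ab)$ becomes
\begin{equation}\label{eq:assoc}
(N_\varepsilon a,N_\varepsilon b)=(N_\varepsilon\varepsilon,N_ba).
\end{equation}
The functionals $\Lambda(b_0,\cdot)$ and $\Lambda(e,\cdot)$ vanish on $\m_0^2$, as do $(b_0,\cdot)$ and $(e,\cdot)$. The last two are dual to the generators $a,e$ of $\m_0/\m_0^2$. Since $b_0\in aH$, the value $\Lambda(b_0,e)$ is a multiple of $\Lambda(a,e)=0$. So modulo $r$ and $\sigma$,
\[
N_\varepsilon b\equiv\Lambda(a,b_0)\,b,\qquad N_\varepsilon\varepsilon\equiv\Lambda(e,e)\,\varepsilon.
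\]
Substitute into~\eqref{eq:assoc}, and note that $(N_\varepsilon a,b)=(\varepsilon,N_ba)\equiv\Lambda(a,b_0)$ modulo $r$.
\end{proof}

\subsection{Full computation of invariants}

\begin{prop}\label{prop:double}
For every $p\ge0$, there exist an admissible $\xi$ with $B_\xi=r^p\Lambda+O(r^{p+1})$ and a lift $b\in\m$ of $b_0$ of order $p+1$. The relations of Lemma~\ref{lm:relations} for these elements give
\begin{equation}\label{eq:double}
(p+1)\,\Lambda(a,b_0)^2=0.
\end{equation}
\end{prop}
\begin{proof}
For $p=0$, take $\xi=\xi_0+(u-(\xi_0,\sigma))\cdot1$ and any lift $b$. Lemma~\ref{lm:relations} gives $\Lambda(e,e)=0$ and~\eqref{eq:double}. By Lemma~\ref{lm:init},
\[
\Lambda(a,y)=\big((\xi_0,\sigma_0)-u|_{r=0}\big)\,(a,y).
\]
Taking $y=b_0$, we see that the scalar vanishes. Hence $\Lambda=0$ and $\xi\equiv\xi_0\pmod r$.

Let $p\ge1$, and assume by induction that $B_\xi=O(r^p)$, that $\xi\equiv\xi_0$, and that $b$ has order $p$. Let $\Lambda'$ be the leading form of $b$. Since $\varepsilon$ has order $p+1$, we have $\Lambda'(e,\cdot)=0$. The element $\xi+b$ is admissible, and $B_{\xi+b}=r^p(\Lambda-\Lambda')+O(r^{p+1})$. Applying Lemma~\ref{lm:relations}\ref{it:lin} to $\xi$ and to $\xi+b$ gives $p\Lambda'(a,b_0)=-\Lambda'(e,e)=0$. By Lemma~\ref{lm:criterion}, we can change $b$ by an element of $r^p\m$ so that it has order $p+1$.

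Now all three parts of Lemma~\ref{lm:relations} apply to $\xi$, and they give~\eqref{eq:double}. Thus $\Lambda(a,b_0)$, $\Lambda(e,e)$, and $\Lambda(a,e)$ vanish. By Lemma~\ref{lm:criterion}, we can change $\xi$ by an element of $r^p\m$ so that $B_\xi=O(r^{p+1})$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Let $l\ge2$, and apply Proposition~\ref{prop:double} with $p=2l-4$. For any lift $b$ of order $p+1$, normalized by $(a,b)=1$, equation~\eqref{eq:order} gives
\[
r^p\Lambda(a,b_0)\equiv(\d_1\sigma,b)-u\pmod{r^{p+1}}.
\]
Modulo $r^{p+1}$, the product and $\sigma$ depend only on $F^{(0)},\ldots,F^{(l-1)}$. So modulo $r^{p+1}$ we can choose $b$ in terms of these series alone. The coefficient of $r^p$ in $u$ is $F^{(l)}/(2^{l-2}(l-2)!)$. Let $C_l$ be the coefficient of $r^p$ in $(\d_1\sigma,b)$ at $t_1=0$. Then~\eqref{eq:double} reads
\[
(2l-3)\Big(C_l-\frac{F^{(l)}(0)}{2^{l-2}(l-2)!}\Big)^2=0,
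\]
which is the required quadratic equation.

It remains to show that the root determines $F^{(l)}$, as in~\cite[Theorem 1.7]{Hu}. Suppose two solutions differ by $s^l\chi(t)+O(s^{l+1})$. We have seen that $\chi(0)=0$ and $\d_0\chi=0$. The coefficient of $s^{l-1}$ in~\eqref{eq:wdvv1} says that the derivative of $\chi$ along the quantum product $(h^i-w_i)(h^j-w_j)$ equals $-2(l-1)w_{ij}\chi$, where $w$ and the product are taken at $s=0$. By~\eqref{eq:euler}, the derivative of $\chi$ along the vector field on the left of~\eqref{eq:euler} is also a multiple of $\chi$. At $t=0$, these vector fields span $a^2H$ and $h$, since $X$ is Fano. Together with $\d_0$, they span the tangent space. So all first derivatives of $\chi$ are divisible by $\chi$, and $\chi(0)=0$ implies $\chi=0$.
\end{proof}

\appendix
\section{Sample values}\label{sec:app}
We compare Theorem~\ref{thm:lefschetz} with two values obtained in~\cite{Hu} by other methods.

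Let $X$ be a cubic hypersurface with $n\ge4$. One line passes through two points of $Y=\CP^{n+1}$, and on it $E$ and $J$ both have rank $4$. So Proposition~\ref{prop:pairs} gives $F^{(2)}(0)=1$. This is~\cite[Theorem 1.11]{Hu}, proved there using genus one invariants or the variety of lines.

Let $X\subset\CP^4$ be a quartic threefold, and write $q$ for the Novikov variable of a line. The twisted $J$-function at $t=0$ is $ze^{-24q/z}I$, where
\[
I=\sum_{k\ge0}q^k\,\frac{\prod_{m=1}^{4k}(4h+\lambda+mz)}{\prod_{m=1}^k(h+mz)^5}.
\]
Its derivative along $h^j$ is $e^{-24q/z}P_jI$. Here $P_j(D,z,q)$ is the operator, polynomial in $D=h+zq\d_q$ and $z$ and of order at most $4$ in $D$, such that $P_jI=h^j+O(1/z)$. At $h=0$ and $z=-\lambda$ we have $I=1$. So Remark~\ref{rem:J} gives $y_j=P_j(0,-\lambda,q)$ at $t=s=0$. Explicitly,
\begin{gather*}
y_0=1,\qquad y_1=-24q,\qquad y_2=-26\lambda q+O(q^2),\qquad y_3=-9\lambda^2q+O(q^2),\\
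y_4=-\lambda^3q-210\lambda^2q^2+O(q^3).
\end{gather*}
The inverse of the twisted pairing has entries $(-4)^m\lambda^{-m-1}$ for $i+j=4+m$ with $m\ge0$, and its other entries vanish. Therefore
\[
(\nabla y,\nabla y)_\lambda=-2\lambda^2q+(276-420)\lambda q^2+O(q^3).
\]
By~\eqref{eq:def2}, we get $y_s=\lambda q+72q^2+O(q^3)$. Only $q^2$ contributes at $\lambda=0$, by Remark~\ref{rem:euler}. So $F^{(2)}(0)=72$, which agrees with the value $4!\,3!/2$ in~\cite[Theorem 1.10]{Hu}.

\end{document}
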